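\documentclass[10pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}\newcommand{\cU}{\mathcal U}\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}\newcommand{\fm}{\mathfrak m}
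\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bun}{Bun}\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\trop}{trop}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Det}{Det}

\title{Non-abelian periods and Langlands duality on Mumford curves:\\ the $\SL_n$ case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Jacobian of a Mumford curve is uniformized by the torus of rank one local systems on its skeleton, and the period lattice is the character lattice of this torus. We prove a non-abelian version of this self-duality for Mumford curves of any genus $g\geq 2$ over $\CC((t))$. The periods are the $\PGL_n$-opers that come from local systems on the skeleton. We classify them in terms of spin networks. We then show that they form the joint spectrum of the quantum Hitchin Hamiltonians on the analytic functions on the space of unitary $\SL_n$-local systems on the skeleton. For a trivalent skeleton they index an orthonormal eigenbasis.
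\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $X$ be a Mumford curve of genus $g$ with skeleton $\Gamma$, and write $X^{\an}=\Omega/\pi$ with $\pi=\pi_1(\Gamma)$ as in~\cite{Mum}. By Manin and Drinfeld~\cite{MD}, the Jacobian of $X$ is the quotient of the torus $\Hom(\pi,\Gm)$ by a lattice of periods. This uniformization underlies the identification of its skeleton with the tropical Jacobian~\cite{MZ,BR}. The lattice has three descriptions. It is
\begin{enumerate}[(a)]
\item the set of regular differentials $\eta$ on $X$ such that $dy=\eta y$ has a non-zero solution on all of $\Omega$;
\item the set of integral harmonic $1$-forms on $\Gamma$;
\item the set of characters of $\Hom(\pi,\Gm)$, which are the joint eigenfunctions of the invariant vector fields.
\end{enumerate}
The equality of (a) and (c) expresses the self-duality of the Jacobian.

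Gross, Ulirsch, and Zakharov~\cite{GUZ} began to extend the tropical side of this picture to vector bundles. They prove a Narasimhan--Seshadri correspondence on metric graphs and describe the skeleton of the moduli space of semistable bundles on a Tate curve, a result they relate to mirror symmetry and Langlands duality. Later work treats abelian varieties~\cite{GKUW} and reductive groups~\cite{GKUZ}. For $g\geq 2$ they point out two difficulties: the fundamental group is no longer abelian, and their tropical moduli space has dimension $n(g-1)+1$ instead of $n^2(g-1)+1$.

It is known that every semistable bundle of degree zero on $X$ comes from a representation of $\pi$ \cite{Fal,vdPR}. So the torus should be replaced by the character variety of $\pi$. In this article we determine what replaces the lattice. We formulate (a), (b), and (c) in higher rank and prove that they still agree. Self-duality becomes the Langlands duality between $\SL_n$ and $\PGL_n$.

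Throughout, $K=\CC((t))$, $R=\CC[[t]]$, $g\geq 2$, and $G=\SL_n$ with $n\geq 2$. We assume that $X$ has a semistable model $\cX$ over $R$ whose special fiber has only smooth rational components, and $\Gamma$ denotes its dual graph. Every Mumford curve over $K$ has such a model once a root of $t$ is adjoined.

\subsection*{Non-abelian periods}
A $\PGL_n$-\emph{oper} on $X$ is a differential operator of order $n$, locally of the form $\partial^n+a_2\partial^{n-2}+\dots+a_n$. We call it a \emph{Schottky oper} if the ratios of its solutions are single-valued on $\Omega$, or equivalently if its flat $\PGL_n$-bundle comes from a representation of $\pi$. This is our version of (a).

For (b), attach a dominant weight $\lambda_h$ of $G$ to each half-edge $h$ of $\Gamma$, with dual weights on the two halves of an edge. The \emph{multiplicity} of such a \emph{weighting} $\lambda$ is the product of Littlewood--Richardson numbers
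\[
c(\lambda)=\prod_{v}\dim\Big(\bigotimes_{h\text{ at }v}V_{\lambda_h}\Big)^{G} \ .
\]
For the group $\Gm$ the weightings with $c(\lambda)\neq0$ would be exactly the integral harmonic $1$-forms. A Schottky oper $D$ defines an equivariant map from the universal cover of $\Gamma$ to the building of $\PGL_n$. The slopes of this map determine a weighting $\trop(D)$.

\begin{maintheorem}[Theorem~\ref{thm_main} and Corollary~\ref{cor_spectrum}]\label{mainA}
For every weighting $\lambda$, the Schottky opers over $\overline K$ with tropicalization $\lambda$ are the $\overline K$-points of a scheme $S_\lambda$ that is finite and flat of degree $c(\lambda)$ over $R$. If all vertices of $\Gamma$ have valence at most three, there are exactly $c(\lambda)$ of them, and they are defined over $K$.
\end{maintheorem}

\subsection*{A Langlands correspondence}
Call a representation of $\pi$ in $G$ \emph{unitary} if its matrix entries have absolute value at most one. These representations form an affinoid space. Let $\cH_K$ be the Banach space of conjugation invariant analytic functions on it, and $\cH$ its unit ball. We regard these functions as half-densities on a domain in the moduli stack $\Bun_G(X)$ (see Section~\ref{sec_unitary}).

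The invariant vector fields in (c) are replaced by the \emph{quantum Hitchin Hamiltonians} of Beilinson and Drinfeld~\cite{BD}. These form the algebra of global differential operators on half-densities on $\Bun_G(X)$. This algebra is commutative, and its characters are the $\PGL_n$-opers on $X$.

\begin{maintheorem}[Theorem~\ref{thm_main} and Corollary~\ref{cor_spectrum}]\label{mainB}
There is an isomorphism of modules over the quantum Hitchin Hamiltonians
\[
\cH\;\simeq\;\widehat{\bigoplus_\lambda}\;\cO(S_\lambda) \ ,
\]
where the sum is completed $t$-adically. An oper is the eigenvalue of a non-zero joint eigenfunction if and only if it is a Schottky oper, and the eigenfunction is then unique up to a scalar. If all vertices of $\Gamma$ have valence at most three, the normalized eigenfunctions form an orthonormal basis of $\cH_K$.
\end{maintheorem}

Thus functions on the $\SL_n$-character variety of $\Gamma$ are indexed by points of its $\PGL_n$-character variety.

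\subsection*{The dimension count}
In rank one the period lattice is a fiber of the uniformization map, and its rank is the dimension of the Jacobian. The non-abelian periods have the same two properties. In particular, they detect the full dimension $(n^2-1)(g-1)$ of the moduli space of $\SL_n$-bundles.

\begin{maintheorem}[Corollary~\ref{cor_periods}]\label{mainC}
Let $P_0$ be the $\PGL_n$-bundle on $X$ associated to the $(n-1)$-st symmetric power of the uniformizing representation $\pi\to\PGL_2(K)$. The conjugacy classes of representations $\pi\to\PGL_n(\overline K)$ whose associated bundle is $P_0$ correspond bijectively to the Schottky opers. Counted with multiplicity, the number of those whose weights have size at most $r$ is of order $r^{(n^2-1)(g-1)}$.
\end{maintheorem}

\subsection*{Further discussion and related work}
Theorems~\ref{mainA} and~\ref{mainB} are proved together. Modulo $t$ the Hamiltonians become Gaudin Hamiltonians, one system for each vertex of $\Gamma$, whose spectrum was determined by Mukhin, Tarasov, and Varchenko~\cite{MTV}. Their spectral decomposition lifts to $R$ for formal reasons. The main point is that the lifted eigenvalues are Schottky opers. We show that modulo \emph{every} power of $t$ the Hamiltonians at a vertex act as Gaudin Hamiltonians on an algebraic representation of a jet group, and that this forces the projective monodromy to vanish. Conversely, the Schottky condition cuts out a scheme whose special fiber is no larger than the Gaudin spectrum. Flatness then shows that the two schemes coincide.

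Several of the ideas used here are due to others. That Gaudin eigenvalues on finite-dimensional representations are opers without monodromy goes back to~\cite{FFR}; see also~\cite{FFT,FG,CT}. The matching of exponents across a node is familiar from limit linear series~\cite{EH} and from the counts of dormant opers on totally degenerate curves in characteristic $p$ by Mochizuki~\cite{Moc} and Wakabayashi~\cite{Wak}. Our comparison of determinant lines is an algebraic form of Segal's sewing~\cite{Seg}. Non-Archimedean differential equations with global monodromy are studied, for example, in~\cite{Kat}. For $n=2$, Theorem~\ref{mainA} resembles Goldman's classification of projective structures with Fuchsian holonomy~\cite{Gol}.

Theorem~\ref{mainB} follows the pattern of the analytic Langlands correspondence of Teschner~\cite{Tes} and Etingof, Frenkel, and Kazhdan~\cite{EFK}, in which the spectrum of the Hitchin Hamiltonians over an Archimedean field is described by a condition on the monodromy of opers; see also~\cite{GW}. The non-Archimedean theory surveyed in~\cite{BK} concerns complex-valued functions and Hecke operators. Our functions are $K$-valued, so that differential operators act on them.

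We do not treat Hecke operators, and we do not construct a tropicalization of the whole moduli space of bundles. The proof uses residue characteristic zero in an essential way and says nothing about $p$-adic Mumford curves.


\section{Spin networks on graphs}

\subsection{Weightings}
We write a dominant weight of $G$ as a vector $\nu=(\nu_1\geq\dots\geq\nu_n)\in\QQ^n$ with sum zero and integral differences. Its \emph{size} is $\nu_1-\nu_n$, its dual is $\nu^*=(-\nu_n,\dots,-\nu_1)$, and $V_\nu$ is the irreducible complex representation of highest weight $\nu$.

Let $V$, $E$, and $H$ be the sets of vertices, edges, and half-edges of $\Gamma$. Note that $\Gamma$ has no loops. We write $H(v)$ for the set of half-edges at $v$ and $\bar h$ for the half-edge opposite to $h$.

\begin{definition}
A \emph{weighting} of $\Gamma$ is a family $\lambda=(\lambda_h)_{h\in H}$ of dominant weights with $\lambda_{\bar h}=\lambda_h^*$. We set
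\[
M_{\lambda,v}=\Big(\bigotimes_{h\in H(v)}V_{\lambda_h}\Big)^G,\qquad M_\lambda=\bigotimes_{v\in V}M_{\lambda,v},\qquad c(\lambda)=\dim M_\lambda \ .
\]
\end{definition}

\subsection{The character variety}
Write $G^E$ for the variety of families $\mathbf g=(g_h)_{h\in H}$ in $G$ with $g_{\bar h}=g_h^{-1}$. The group $G^H$ acts by $(k\cdot\mathbf g)_h=k_hg_hk_{\bar h}^{-1}$, and it contains $G^V$ diagonally. Contracting a spanning tree identifies $[G^E/G^V]$ with $[\Hom(\pi,G)/G]$. The Peter--Weyl theorem gives $\CC[G^E]=\bigoplus_\lambda\bigotimes_hV_{\lambda_h}$. Taking invariants, we obtain the well-known spin network decomposition~\cite{Bae}
\begin{equation}\label{eq_spin}
\CC[\Hom(\pi,G)]^G=\CC[G^E]^{G^V}=\bigoplus_\lambda M_\lambda \ .
\end{equation}

\begin{lemma}\label{lem_growth}
For $r\geq 1$, the sum of $c(\lambda)$ over all $\lambda$ whose weights have size at most $r$ lies between two positive constant multiples of $r^{(n^2-1)(g-1)}$.
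\end{lemma}

\begin{proof}
Let $F_r\subset\CC[G^E]$ be the sum of the isotypic components of these $\lambda$. We have $F_rF_s\subseteq F_{r+s}$. Equality holds, because a weight of size $m$ is a sum of $m$ fundamental weights and a product of highest weight vectors is non-zero. So $\bigoplus_rF_r$ is finitely generated, and so is the domain $\bigoplus_rF_r^{G^V}$. The latter is non-zero in degree one. Its Krull dimension exceeds that of $\CC[\Hom(\pi,G)]^G$ by one, and so equals $(n^2-1)(g-1)+1$. The sum in question is its Hilbert function.
\end{proof}


\section{Opers on Mumford curves}

\subsection{Coordinates}
We refer to~\cite{Mum,GvdP} for Schottky uniformization. For each vertex $v$ we fix a lift to the universal cover of $\Gamma$ and a coordinate $u=u_v$ on the projective line containing $\Omega$, with the following properties. There are $b_h\in R$, for $h\in H(v)$, with distinct reductions $\bar b_h\in\CC$, such that the $t$-adic completion of $\cX$ along the smooth part of the component $v$ is that of $\PP^1_R\setminus\{b_h\}$. The preimage of the node at $h$ is an annulus $|q_h|<|\zeta_h|<1$, where $\zeta_h=u-b_h$ and $q_h\in tR$. The completed local ring of this node is $R[[\zeta_h,\zeta_h']]/(\zeta_h\zeta_h'-q_h)$. If $v$ has valence at most three, we choose $u$ so that the $\bar b_h$ are real.

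A \emph{test ring} is a complete Noetherian local $R$-algebra $(T,\fm_T)$ with $t\in\fm_T$ and residue field $\CC$. Homomorphisms of test rings are local. We set
\[
\cO_v=\CC\Big[u,\prod_{h\in H(v)}(u-\bar b_h)^{-1}\Big],\qquad \cO_v(T)=\varprojlim_k\,(T/\fm_T^k)\otimes_\CC\cO_v \ .
\]
Each $u-b_h$ is a unit in $\cO_v(T)$. For $\alpha\in\QQ^{H(v)}$ we write $f^\alpha=\prod_h(u-b_h)^{\alpha_h}$. The derivation $\partial=d/du$ acts on the rank one module $\cO_v(T)f^\alpha$.

\subsection{Integral opers}
A $\PGL_n$-\emph{oper} is a differential operator $\omega^{(1-n)/2}\to\omega^{(1+n)/2}$ that in a local coordinate takes the form
\[
D=\partial^n+a_2\partial^{n-2}+\dots+a_n \ .
\]
This notion does not depend on a square root of $\omega$. The uniformization endows $X$ with a projective structure, and this identifies opers with tuples $(w_2,\dots,w_n)\in\bigoplus_iH^0(X,\omega^i)$. In any projective coordinate the identification reads
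\begin{equation}\label{eq_aw}
a_i=w_i+\sum_{2\leq j<i}c_{ij}\,\partial^{i-j}w_j
\end{equation}
with universal constants $c_{ij}\in\QQ$ (see~\cite{CMZ}).

Let $\Op=\Spec A$ be the affine space over $R$ associated to $\bigoplus_{i=2}^nH^0(\cX,\omega_{\cX/R}^i)$. This module commutes with base change, and the generic fiber of $\Op$ is the space of opers on $X$. By~\eqref{eq_aw}, a point $D\in\Op(T)$ with values in a test ring gives for each $v$ an operator $D_v=\partial^n+\sum_i a_{v,i}\partial^{n-i}$ with coefficients in $\cO_v(T)$. These operators determine $D$.

\begin{definition}
We say that $D\in\Op(T)$ is \emph{split at $v$} if, for some $\alpha$, the operator $D_v$ has $n$ solutions in $\cO_v(T)f^\alpha$ whose reductions modulo $\fm_T$ are linearly independent over $\CC$. It is \emph{split} if it is split at every vertex.
\end{definition}

Let $D$ be split at $v$ and let $h\in H(v)$. The reduced solutions span a space with $n$ distinct orders of vanishing $e_1<\dots<e_n$ at $\bar b_h$, all in $\alpha_h+\ZZ$. They are the roots of the indicial polynomial, and their sum is $n(n-1)/2$ because $D_v$ has no term $\partial^{n-1}$. So
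\begin{equation}\label{eq_weight}
\lambda_{h,i}=e_{n+1-i}-(n-i)
\end{equation}
defines a dominant weight $\lambda_h$.

\begin{lemma}\label{lem_dual}
If $D$ is split, then $\trop(D):=(\lambda_h)_{h\in H}$ is a weighting.
\end{lemma}

\begin{proof}
We may take $T=\CC$. If $w_i$ has leading term $r_i(d\zeta_h/\zeta_h)^i$ on one branch of a node, then it has leading term $(-1)^ir_i(d\zeta_{\bar h}/\zeta_{\bar h})^i$ on the other. So the two indicial polynomials are those at $0$ and at $\infty$ of the oper on $\Gm$ given by $w_i=r_i(d\zeta/\zeta)^i$. A solution $\zeta^e(d\zeta)^{(1-n)/2}$ of this oper has order $n-1-e$ at $\infty$. Hence the exponents at $\bar h$ are the numbers $n-1-e_i$, which means that $\lambda_{\bar h}=\lambda_h^*$.
\end{proof}

\begin{lemma}\label{lem_ideal}
Let $D\in\Op(T)$ have split reduction modulo $\fm_T$. There is an ideal $I\subset T$ such that, for every homomorphism of test rings $T\to T'$, the oper $D_{T'}$ is split if and only if $I$ maps to zero.
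\end{lemma}

\begin{proof}
It suffices to treat one vertex. The reduction determines $\alpha$ modulo integers. Consider the $T$-linear endomorphism $L=f^{-\alpha}D_vf^\alpha$ of $\cO_v(T)$. Its reduction has an $n$-dimensional kernel $Z$ and an image $Y$. Choose complex vector spaces with $\cO_v=Z\oplus Z'=Y\oplus Y'$, and write $L$ in block form for the induced decompositions of $\cO_v(T)$. The block $L_{YZ'}$ is invertible, since its reduction is. So $\ker L$ is identified with the kernel of
\[
s=L_{Y'Z}-L_{Y'Z'}L_{YZ'}^{-1}L_{YZ}\colon\ T\otimes Z\longrightarrow T\mathbin{\widehat\otimes}Y' \ .
\]
There are $n$ solutions with independent reductions if and only if $s=0$. The formation of $s$ commutes with base change, so we may take for $I$ the ideal generated by its matrix entries.
\end{proof}

\subsection{Solutions near a node}
The next lemma shows that solutions at a vertex extend along the adjacent edges.

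\begin{lemma}\label{lem_node}
Let $D\in\Op(T)$ be split at $v$, and let $Z$ be the $T$-span of $n$ solutions as in the definition.
\begin{enumerate}[(i)]
\item For $h\in H(v)$, write $\zeta=\zeta_h$ and $q=q_h$. Then $Z$ has a basis with expansions
\[
y_i=\zeta^{e_i}\Big(1+\sum_{j>0}\beta_{i,j}\,\zeta^j+\sum_{j>0}\beta_{i,-j}\,(q/\zeta)^j\Big),\qquad \beta_{i,j}\in T \ .
\]
\item We have $\sum_h\alpha_h\in\ZZ$, and $Z$ has a basis whose expansions at $\infty$ lie in $u^i(1+u^{-1}T[[u^{-1}]])$ for $i=0,\dots,n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\omega_{\cX/R}$ is generated at the node by $d\zeta/\zeta$. So $\zeta^iw_i$ lies in $T[[\zeta,\zeta']]/(\zeta\zeta'-q)$, a ring that is stable under $\theta=\zeta\partial$. By~\eqref{eq_aw} we can therefore write
\[
\zeta^nD_v=\sum_{j\geq0}\zeta^jP_j(\theta)+\sum_{j>0}q^j\zeta^{-j}P_{-j}(\theta)
\]
with $P_j\in T[\theta]$ and $P_0\equiv\prod_i(\theta-e_i)$ modulo $\fm_T$.

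There is a unique basis of $Z$ such that the coefficient of $\zeta^{e_j}$ in $y_i$ is $\delta_{ij}$, since this holds modulo $\fm_T$. Fix $i$ and write $y_i=\sum_mx_m\zeta^m$ with $m\in e_i+\ZZ$. We must show that $x_m\in q^{e_i-m}T$ for $m<e_i$. Ideals of $T$ are closed, so we may assume that $T$ is Artinian. Then $x_m=0$ for $m\ll0$. The differential equation says
\begin{equation}\label{eq_rec}
P_0(m)x_m=-\sum_{j>0}P_j(m-j)x_{m-j}-\sum_{j>0}q^jP_{-j}(m+j)x_{m+j} \ .
\end{equation}
For $m<e_i$, either $m$ is one of the $e_j$ and $x_m=0$, or $P_0(m)$ is a unit.

We show by induction on $k\geq 0$ that $x_m\in q^kT$ for all $m\leq e_i-k$. Assume this for all integers up to $k$, and let $m\leq e_i-k-1$. For $1\leq j\leq k$ we have $x_{m+j}\in q^{k+1-j}T$. So the second sum in~\eqref{eq_rec} lies in $q^{k+1}T$. The first sum involves only indices less than $m$. Ascending induction on $m$ now gives $x_m\in q^{k+1}T$. This proves (i).

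In the coordinate $\zeta=1/u$ the oper has coefficients in $T[[\zeta]]$, exponents $0,\dots,n-1$, and solutions $\zeta^{n-1}y$ for $y\in Z$. So the same argument with $q=0$ proves (ii).
\end{proof}

\subsection{Schottky opers and their tropicalization}
Let $K'$ be a finite extension of $K$. Its valuation ring $R'$ is a test ring.

\begin{definition}
An oper on $X_{K'}$ is a \emph{Schottky oper} if there is an analytic map $\varphi\colon\Omega_{K'}\to\PP^{n-1}$ whose homogeneous coordinates near each classical point can be chosen to be a basis of solutions. An oper over $\overline K$ is a Schottky oper if it is one over some $K'$.
\end{definition}

The map $\varphi$ is unique up to $\PGL_n(K')$ and is therefore equivariant for a representation $\pi\to\PGL_n(K')$. It exists if and only if the flat $\PGL_n$-bundle of the oper becomes trivial on $\Omega_{K'}$.

\begin{proposition}\label{prop_schottky}
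An oper $D$ on $X_{K'}$ is a Schottky oper if and only if it lies in $\Op(R')$ and is split.
\end{proposition}

\begin{proof}
Let $D$ be a Schottky oper. The ring $\cO_v(R')[1/t]$ is the ring of functions on an affinoid in $\Omega_{K'}$. It is a principal ideal domain, and its supremum norm is multiplicative. On this affinoid write $\varphi=(\varphi_1:\dots:\varphi_n)$ without common zeros. After a linear change of coordinates the $\varphi_i$ are orthonormal, that is, they lie in $\cO_v(R')$ and have linearly independent reductions. As $\CC$ has characteristic zero, their Wronskian $W$ has non-zero reduction.

Locally the $\varphi_i$ are the product of a unit $\epsilon$ with a basis of solutions. A basis of solutions has non-zero constant Wronskian, so $W$ is a constant multiple of $\epsilon^n$. Thus $W$ has no zeros and is a unit of $\cO_v(R')$. It is therefore the product of a unit of $R'$, a monomial $f^m$ with $m$ integral, and a function congruent to $1$. The functions $W^{-1/n}\varphi_i\in\cO_v(R')f^{-m/n}$ are then solutions with independent reductions and Wronskian $1$. By Cramer's rule the $a_{v,i}$ lie in $\cO_v(R')$, and by~\eqref{eq_aw} so do the $w_i$. So the $w_i$ are regular at the generic points of the special fiber. Since $\cX_{R'}$ is normal, $D$ lies in $\Op(R')$, and we have shown that it is split.

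Conversely, let $D\in\Op(R')$ be split, and let $y\in Z$ be a solution at $v$. The function $f^{-\alpha}y$ is the sum of its principal parts at the $b_h$ and at $\infty$. By Lemma~\ref{lem_node} the principal part at $b_h$ converges for $|\zeta_h|>|q_h|$, and the one at $\infty$ is a polynomial. So a basis of $Z$ defines a map $\varphi_v$ of the required kind on the open set of all points that reduce to the closed component $v$. The lifts of these open sets cover $\Omega_{K'}$, and the nerve of this cover is a tree. On an annulus in which two of them meet, the two bases of solutions differ by a matrix with derivative zero. So the two maps differ by an element of $\PGL_n(K')$. We may therefore adjust the maps one at a time along the tree, so that they glue.
\end{proof}

In particular, every Schottky oper has a weighting $\trop(D)$. It has the following meaning. A point $x$ of the tree covering $\Gamma$ defines a norm $\ell\mapsto|\ell(\varphi(x))|$ on the linear forms $\ell$ on $\PP^{n-1}$, up to scaling. This gives an equivariant map from the tree to the building of $\PGL_n$. By Lemma~\ref{lem_node}~(i), the basis $y_i$ is orthogonal along the edge of $h$, and $\val(y_i)=e_i\val(\zeta_h)$ there. So the edge is mapped to a segment in an apartment, with slopes $\lambda_{h,i}+n-i$.


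\section{The case of a rational component}

\subsection{Gaudin Hamiltonians}
Let $e_{ij}$ be the standard basis of $\mathfrak{gl}_n$. Given operator-valued functions $e_{ij}(u)$, Talalaev's operator (see~\cite{CT,MTV}) is
\begin{equation}\label{eq_talalaev}
\cD=\sum_{\sigma\in S_n}\sgn(\sigma)\big(\delta_{\sigma(1)1}\partial-e_{\sigma(1)1}(u)\big)\cdots\big(\delta_{\sigma(n)n}\partial-e_{\sigma(n)n}(u)\big) \ .
\end{equation}
On a tensor product of $\mathfrak{gl}_n$-modules placed at points $p_1,\dots,p_m$ we take $e_{ij}(u)=\sum_se_{ij}^{(s)}/(u-p_s)$.

\begin{theorem}[Mukhin--Tarasov--Varchenko~\cite{MTV}]\label{thm_MTV}
Let $p_1,\dots,p_m\in\CC$ be distinct. Let $\nu^{(1)},\dots,\nu^{(m)}$ and $\mu$ be partitions with at most $n$ parts such that $|\mu|=\sum_s|\nu^{(s)}|$. Let $M$ be the space of highest weight vectors of weight $\mu$ in the tensor product of the irreducible $\mathfrak{gl}_n$-modules with highest weights $\nu^{(s)}$. Let $\Sigma$ be the scheme-theoretic intersection of Schubert cells that parametrizes $n$-dimensional spaces of polynomials with degrees $\mu_i+n-i$ and with vanishing orders $\nu^{(s)}_i+n-i$ at $p_s$.

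Then the coefficients of $\cD$ generate a subalgebra of $\End(M)$ isomorphic to $\cO(\Sigma)$, in such a way that $\cD$ becomes the monic operator annihilating the tautological space of polynomials. The algebra $\cO(\Sigma)$ is Gorenstein, and $M$ is free of rank one over it. If the $p_s$ are real, then $\Sigma$ is reduced.
\end{theorem}

For $\fg=\mathfrak{sl}_n$ we use~\eqref{eq_talalaev} with each $e_{ij}$ replaced by its trace-free part. In the situation of the theorem this conjugates $\cD$, and multiplies its solutions by $\prod_s(u-p_s)^{-|\nu^{(s)}|/n}$.

Given a weighting $\lambda$ and a vertex $v$, we place the partitions $(\lambda_{h,i}-\lambda_{h,n})_i$ at the points $\bar b_h$ and set $k=-\sum_{h\in H(v)}\lambda_{h,n}$. If $k$ is an integer, we take $\mu=(k,\dots,k)$. Then $M=M_{\lambda,v}$, and we write $\Sigma_{\lambda,v}$ for $\Sigma$. Otherwise $M_{\lambda,v}=0$, and we set $\Sigma_{\lambda,v}=\emptyset$. We always equip $\Sigma_{\lambda,v}$ with the trace-free form of its operator.

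\begin{lemma}\label{lem_schubert}
Let $T$ be an Artinian test ring with $tT=0$, and let $D\in\Op(T)$ be split with $\trop(D)=\lambda$. Then $D_v$ is the operator of a $T$-point of $\Sigma_{\lambda,v}$.
\end{lemma}

\begin{proof}
Multiply the solution module $Z$ by $\prod_h(u-\bar b_h)^{-\lambda_{h,n}}$. By Lemma~\ref{lem_node} with $q_h=0$, the number $k$ is an integer and the result is a free module of polynomials. It has a monic basis of degrees $k,\dots,k+n-1$. At each $\bar b_h$ it has a basis whose lowest terms are the powers of $u-\bar b_h$ with exponents $\lambda_{h,i}-\lambda_{h,n}+n-i$. So it is a $T$-point of each of the Schubert cells.
\end{proof}

\subsection{Representations of jet groups}
Let $R_N=R/t^N$ and $J_v=\prod_{h\in H(v)}G[[\zeta_h]]$, a pro-algebraic group over $\CC$. For an algebraic representation $M$ of $J_v$ we define the trace-free operator $\cD$ on $M\otimes_\CC R_N$ by
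\begin{equation}\label{eq_currents}
e_{ij}(u)=\sum_{h\in H(v)}\sum_{k\geq0}\frac{e_{ij}\zeta_h^k}{(u-b_h)^{k+1}} \ .
\end{equation}

Consider a finite-dimensional complex vector space $W$ and a monic operator of order $n$ with coefficients in $\End(W)\otimes\cO_v$. It defines a connection on $W^n\otimes\cO_v$. We say that the operator is \emph{of Kummer type} if this connection is a direct sum of rank one connections with horizontal sections $\prod_h(u-\bar b_h)^{\alpha_h}$, where $\alpha_h\in\QQ$. This property passes to direct sums. It also passes to subquotients of $W$ that are stable under the coefficients, since such a connection is semisimple.

\begin{proposition}\label{prop_kummer}
For every finite-dimensional algebraic representation $M$ of $J_v$, the operator $\cD$ on $M\otimes R_N$ is of Kummer type.
\end{proposition}

\begin{proof}
Consider first the $\mathfrak{gl}_n$-operator on $(\CC^n)^{\otimes m}$ with points $p=(p_1,\dots,p_m)\in\CC^m$. If the points are distinct, we apply Theorem~\ref{thm_MTV} to every $\mu$. As $\cD$ commutes with $\mathfrak{gl}_n$, it has an $n^{m+1}$-dimensional space of polynomial solutions of degree less than $m+n$.

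After clearing denominators, $\cD$ is a linear map on the vector-valued polynomials of such degree that depends polynomially on $p$. For every $p$ its kernel has dimension at least $n^{m+1}$, by semicontinuity. The dimension is at most $n^{m+1}$, because $\cD$ is monic of order $n$. So the map has constant rank on $\CC^m$, and its kernel is a subbundle whose formation commutes with arbitrary base change.

Now choose $h(1),\dots,h(m)\in H(v)$ and $r\geq1$. Change base to $T=R_N[\epsilon_1,\dots,\epsilon_m]/(\epsilon_1^r,\dots,\epsilon_m^r)$ by $p_s=b_{h(s)}+\epsilon_s$. We obtain a full set of polynomial solutions with values in
\[
(\CC^n)^{\otimes m}\otimes T=\Big(\bigotimes_{s=1}^m\CC^n[\zeta_{h(s)}]/\zeta_{h(s)}^r\Big)\otimes R_N \ ,
\]
where the functions $e_{ij}(u)$ are given by~\eqref{eq_currents}. Passing to the trace-free operator multiplies the solutions by $\prod_s(u-p_s)^{-1/n}$. Since $p_s-\bar b_{h(s)}$ is nilpotent, this factor is the product of $\prod_s(u-\bar b_{h(s)})^{-1/n}$ with a unit of $T\otimes\cO_v$. So the proposition holds for these tensor products.

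Finally, $M$ is a representation of $\prod_hG(\CC[\zeta_h]/\zeta_h^r)$ for some $r$. This group acts faithfully and with determinant one on $\bigoplus_h\CC^n[\zeta_h]/\zeta_h^r$. Hence $M$ is a subquotient of a direct sum of tensor products as above.
\end{proof}


\section{Half-densities and quantum Hitchin Hamiltonians}

\subsection{Unitary bundles}\label{sec_unitary}
We regard $G$-bundles as vector bundles $\cE$ with trivialized determinant. Write $\Det(\cE)=\det R\Gamma(\cE)$ for the determinant of cohomology. For a family of proper nodal curves $C$, the stack $\Bun_G(C)$ is smooth over the base, and we write $\cL=\Det^{\otimes n}$. For a smooth curve, $\cL$ is the square root of the canonical bundle of $\Bun_G(C)$. We call its sections \emph{half-densities}.

Let $\cU_N\subset\Bun_G(\cX_{R_N})$ be the open substack of bundles that are trivial on each component of the special fiber. A point $\mathbf g\in G^E$ defines a local system on $\Gamma$ and hence a bundle $\cE_{\mathbf g}$ with constant transition matrices. The resulting morphism
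\[
[G^E/G^V]_{R_N}\longrightarrow\cU_N
\]
is an isomorphism for $N=1$, by gluing at the nodes. Both sides are flat over $R_N$, so it is an isomorphism for all $N$.

The variety $G^E$ has trivial Picard group and only constant units, and $G^V$ has no characters. So $\cL$ is trivial on $\cU_1$. As $G^E$ is affine and $G^V$ is reductive, a trivialization lifts to all $\cU_N$ compatibly. We fix such a lift. Then
\[
\cH_N:=H^0(\cU_N,\cL)\simeq R_N\otimes_\CC\CC[G^E]^{G^V} \ .
\]
The module $\cH=\varprojlim\cH_N$ is the unit ball of the Banach space $\cH_K=\cH[1/t]$ from the introduction.

\subsection{The Hamiltonians}
Let $x$ be a section of $C$ in the smooth locus, with formal coordinate $z$. Let $\Bun_G(C,x)$ be the stack of bundles with a trivialization on the formal disc at $x$. The loop group $G((z))$ acts on it by regluing. If $\cE'\subset\cE$ differ only at $x$, there is a canonical isomorphism
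\begin{equation}\label{eq_det}
\Det(\cE)\simeq\Det(\cE')\otimes\det(\cE/\cE') \ .
\end{equation}
These isomorphisms define an action of a central extension of $G((z))$ on $\Det$ (see~\cite{BL94}). In this way the affine algebra $\widehat\fg$ acts on local sections of $\cL$ at the critical level $-n$.

Half-densities on an open substack of $\Bun_G(C)$ are the $\fg[[z]]$-invariant sections over its preimage. So every $\fg[[z]]$-invariant vector of the vacuum module $U(z^{-1}\fg[z^{-1}])$ acts on them, compatibly with base change. By~\cite[Theorem 3.1]{CM}, such vectors $\mathsf S_2,\dots,\mathsf S_n$ are given by the column determinant
\[
\operatorname{cdet}\big(\delta_{ij}\tau+e_{ij}z^{-1}\big)=\tau^n+\mathsf S_2\tau^{n-2}+\dots+\mathsf S_n \ ,
\]
where the $e_{ij}$ are taken trace-free and $[\tau,e_{ij}z^{-r}]=r\,e_{ij}z^{-r-1}$.

\begin{theorem}[Feigin--Frenkel~\cite{FF}, Beilinson--Drinfeld~\cite{BD}]\label{thm_BD}
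Let $C$ be a smooth projective curve of genus at least two over a field of characteristic zero. The algebra of polynomial functions on the space of $\PGL_n$-opers on $C$ is isomorphic to the algebra of global differential operators on $\cL$. For every rational point $x$ and formal coordinate at $x$, the function $D\mapsto a_i(x)$ corresponds to the action of $\mathsf S_i$ at $x$.
\end{theorem}

The explicit form of the last assertion is due to~\cite{CT,CM}. Conventions in the literature differ by passing to the dual oper. This preserves the Schottky condition and replaces each $\lambda_h$ by $\lambda_h^*$.

For $x\in\CC\setminus\{\bar b_h\}$, the equation $u_v=x$ defines a section of $\cX$ with formal coordinate $z=u_v-x$. By~\eqref{eq_aw}, $a_{v,i}(x)\in A$ is a linear form on $\Op$.

\begin{lemma}\label{lem_action}
The elements $a_{v,i}(x)$ generate the $R$-algebra $A$. Letting them act by $\mathsf S_i$ makes $\cH_N$ an $A$-module, compatibly with $N$.
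\end{lemma}

\begin{proof}
A point of $\Op(\CC)$ on which all these forms vanish is zero. By Nakayama's lemma they span all linear forms.

Consider the open substack of $\Bun_G(\cX)$ of bundles whose only endomorphisms are scalars. It is a smooth Deligne--Mumford stack over $R$, and the $\mathsf S_i$ act on $\cL$ there by differential operators. A polynomial relation between the $a_{v,i}(x)$ in $A$ holds for these operators on the generic fiber, by Theorem~\ref{thm_BD}. By flatness it holds over $R$, and so over $R_N$. Since $g\geq2$, this substack meets $\cU_1$ in a dense open substack, and restriction to it is injective on $\cH_N$. So the relation holds on $\cH_N$.
\end{proof}

\subsection{Restriction to a component}
The next proposition compares the Hamiltonians on $\cX$ with those on a single projective line, to all orders in $t$.

\begin{proposition}\label{prop_sewing}
Let $v$ be a vertex, and let $\CC[J_v]$ be the right regular representation.
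\begin{enumerate}[(i)]
\item For every $N$ there is an injective $R_N$-linear map
\[
\cH_N\longrightarrow\CC[J_v]\otimes_\CC R_N[G^E],\qquad\psi\longmapsto\psi^\flat \ ,
\]
that takes $a_{v,i}(x)$ to the value at $u=x$ of the coefficient of $\partial^{n-i}$ in $\cD$, for all $i$ and $x$.
\item On $\cH_1=\bigoplus_\lambda M_\lambda$, the element $a_{v,i}(x)$ acts on the factor $M_{\lambda,v}$ of $M_\lambda$ by the same coefficient of $\cD$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Gluing.} Let $S$ be an $R_N$-algebra. The complement of the nodes in $\cX_S$ is the disjoint union of the affine curves $P_w=\PP^1_S\setminus\{b_h\mid h\in H(w)\}$ for $w\in V$. Let $\widehat\cO_e$ be the completion of $\cX_S$ along the node $e=\{h,\bar h\}$. Since $q_h$ is nilpotent in $S$, the complement of the node in $\Spec\widehat\cO_e$ is the spectrum of $S((\zeta_h))\times S((\zeta_{\bar h}))$. By~\cite{BL95}, a bundle $\cE$ on $\cX_S$ is obtained by gluing bundles on the $P_w$ and on the $\widehat\cO_e$ over the rings $S((\zeta_h))$. If it is trivialized on the $\widehat\cO_e$, its cohomology is computed by the complex
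\begin{equation}\label{eq_cech}
\bigoplus_wH^0(P_w,\cE)\oplus\bigoplus_e\widehat\cO_e^{\,n}\longrightarrow\bigoplus_{h\in H}S((\zeta_h))^n \ .
\end{equation}

Let $\mathbf g\in G^E(S)$. Let $\cF$ be a $G$-bundle on $\PP^1_S$ with trivializations over $S[[\zeta_h]]$ for $h\in H(v)$. The frame of $\cE_{\mathbf g}$ on $P_v$ extends to the completions at the adjacent nodes. So we can use the trivializations to replace $\cE_{\mathbf g}|_{P_v}$ by $\cF|_{P_v}$. Call the resulting bundle $\Phi(\cF,\mathbf g)$.

\emph{Determinants.} The function $\zeta_h$ maps to a multiple of $q_h$ in $S((\zeta_{\bar h}))$, so $\zeta_h^N$ maps to zero there. Therefore
\[
H^0(P_v,\cF)\oplus\bigoplus_{h\in H(v)}\zeta_h^NS[[\zeta_h]]^n\longrightarrow\bigoplus_{h\in H(v)}S((\zeta_h))^n
\]
is a subcomplex of~\eqref{eq_cech} for $\cE=\Phi(\cF,\mathbf g)$. It computes the cohomology of $\cF(-N\sum_hb_h)$, whose determinant the trivializations identify with $\Det(\cF)$. The quotient complex is perfect and does not depend on $\cF$. Comparing with the trivial bundle, we obtain a canonical isomorphism
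\begin{equation}\label{eq_sew}
\Det\Phi(\cF,\mathbf g)\simeq\Det(\cF)\otimes\Det(\cE_{\mathbf g}) \ .
\end{equation}
A modification of $\cF$ at the point $x$ of $P_v$ changes only the subcomplex. So~\eqref{eq_sew} is compatible with~\eqref{eq_det}. It follows that, after adding trivializations at $x$, pullback of sections of $\cL$ along $\Phi$ commutes with the action of $\widehat\fg$.

\emph{The action on $\PP^1$.} Restrict to the family in which $\cF=\cO^n$, with the standard trivialization at $x$ and with trivializations $j\in J_v$ at the $b_h$. Here $\Phi(\cF,\mathbf g)$ lies in $\cU_N$. By~\eqref{eq_sew} and our trivialization of $\cL$ on $\cU_N$, a section $\psi$ of $\cL$ over the preimage of $\cU_N$ in $\Bun_G(\cX_{R_N},x)$ restricts to a function $\psi^\flat(j,\mathbf g)$. For $\psi\in\cH_N$ we have $\psi^\flat(1,\mathbf g)=\psi(\mathbf g)$, so $\psi\mapsto\psi^\flat$ is injective on $\cH_N$.

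An element $\gamma\in G[z^{-1}]$ is an automorphism of $\cO^n$ on $\PP^1\setminus\{x\}$. So regluing by $\gamma$ preserves our family and sends $j$ to $j\gamma^{-1}$, where $\gamma$ is expanded at the $b_h$. The Lie algebra $\fg[z^{-1}]$ acts on the line $\Det(\cO^n)$ by a character, which is zero because $\fg[z^{-1}]$ is perfect. Hence $\psi\mapsto\psi^\flat$ takes the action of $\fg[z^{-1}]$ to the right regular action. The expansion
\[
\frac1{u-x}=-\sum_{k\geq0}\frac{\zeta_h^k}{(x-b_h)^{k+1}}
\]
shows that $e_{ij}z^{-r-1}$ acts by $-\partial_x^re_{ij}(x)/r!$, in the notation of~\eqref{eq_currents}. This is compatible with $\tau\mapsto\partial_x$. So the column determinant that defines the $\mathsf S_i$ becomes~\eqref{eq_talalaev}, which proves (i).

For $N=1$ we have $\Phi(\cF,\mathbf g)=\cE_{j(0)^{-1}\cdot\mathbf g}$. All units on $J_v\times G^E$ are constant, so $\psi^\flat(j,\mathbf g)=\psi(j(0)^{-1}\cdot\mathbf g)$. This formula defines a $J_v$-equivariant embedding of all of $\CC[G^E]$, on which $J_v$ acts through $G^{H(v)}$. Now (ii) follows from (i) and~\eqref{eq_spin}.
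\end{proof}


\section{The correspondence}

\subsection{The spectral decomposition}

\begin{theorem}\label{thm_main}
There are pairwise disjoint closed subschemes $S_\lambda\subset\Op$, indexed by the weightings of $\Gamma$, with the following properties.
\begin{enumerate}[(i)]
\item The scheme $S_\lambda$ is finite and flat of degree $c(\lambda)$ over $R$, with special fiber $\prod_v\Sigma_{\lambda,v}$.
\item For every test ring $T$, the set $S_\lambda(T)$ consists of the split $D\in\Op(T)$ with $\trop(D)=\lambda$. The set $S_\lambda(\overline K)$ consists of the Schottky opers with tropicalization $\lambda$.
\item The $A$-module $\cH$ is isomorphic to the $t$-adic completion of $\bigoplus_\lambda\cO(S_\lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the special fiber.} By Proposition~\ref{prop_sewing}~(ii), Lemma~\ref{lem_action}, and Theorem~\ref{thm_MTV}, the image of $A$ in $\End(M_\lambda)$ is $\bigotimes_v\cO(\Sigma_{\lambda,v})$, and $M_\lambda$ is free of rank one over it. This embeds $\Sigma_\lambda=\prod_v\Sigma_{\lambda,v}$ as a closed subscheme of the special fiber of $\Op$, in such a way that $D_v$ is the operator of the $v$-th factor. So the points of $\Sigma_\lambda$ are split with tropicalization $\lambda$. In particular, the $\Sigma_\lambda$ are disjoint. Since an oper is determined by the $D_v$, Lemmas~\ref{lem_dual} and~\ref{lem_schubert} give a converse:
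\begin{itemize}
\item[$(*)$] If $T$ is an Artinian test ring with $tT=0$, every split $D\in\Op(T)$ lies in $\Sigma_{\trop(D)}(T)$.
\end{itemize}

\emph{Step 2: lifting the decomposition.} Every element of $\cH_1$ is annihilated by an ideal of finite colength in $A$. As $A$ is Noetherian and $\cH_N$ is an iterated extension of copies of $\cH_1$, the same holds for $\cH_N$. So $\cH_N$ is the direct sum of its localizations $\cH_{N,\fm}$ at the points $\fm$ of the schemes $\Sigma_\lambda$, compatibly with $N$. Each $\cH_{N,\fm}$ is a direct summand of a free $R_N$-module, hence free of rank $\dim\cH_{1,\fm}$. Thus $\cH_\fm=\varprojlim_N\cH_{N,\fm}$ is free of that rank over $R$, and $\cH$ is the completed direct sum of the $\cH_\fm$.

Let $\widehat A$ be the completion of $A$ at $\fm$. By Step~1 and Nakayama's lemma, $\cH_\fm$ is a cyclic $\widehat A$-module. So it is isomorphic to a quotient ring $B_\fm$ of $\widehat A$. This ring is finite and free over $R$, and $B_\fm/t$ is the local ring of $\Sigma_\lambda$ at $\fm$. We define $S_\lambda=\coprod_{\fm\in\Sigma_\lambda}\Spec B_\fm$. The map $A\to\cO(S_\lambda)$ is surjective, again by Nakayama's lemma. This proves (i) and (iii).

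\emph{Step 3: the oper over $B=B_\fm/t^N$ is split.} Fix a vertex $v$. Proposition~\ref{prop_sewing}~(i) embeds $B\simeq\cH_{N,\fm}$ into $M\otimes R_N$ for some finite-dimensional representation $M$ of $J_v$, and this embedding takes $D_v$ to $\cD$. By Proposition~\ref{prop_kummer}, the operator $D_v$ on $B$-valued functions is of Kummer type.

The ring $B$ has a filtration by ideals with quotients $\CC$. So the connection of $D_v$ is an iterated extension of copies of the connection of its reduction modulo $\fm$. By Step~1 the reduction is split, with some exponent $\alpha$. Hence all rank one summands of the connection of $D_v$ have exponent $\alpha$. By semisimplicity the surjection onto the connection of the reduction has a section. So the $n$ solutions of the reduction lift to solutions in $\cO_v(B)f^\alpha$, as claimed.

\emph{Step 4: there are no other split opers.} Let $I\subset\widehat A$ be the ideal of Lemma~\ref{lem_ideal} for the universal oper. By Step~3 it maps to zero in $B_\fm/t^N$ for all $N$. So there is a surjection
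\[
\widehat A/I\longrightarrow B_\fm \ .
\]
Applying $(*)$ to the Artinian quotients of $\widehat A/(I,t)$, we see that this map is an isomorphism modulo $t$. Let $Q$ be its kernel. Since $B_\fm$ is flat over $R$, we have $Q/tQ=0$, and so $Q=0$.

Now let $D\in\Op(T)$ be split with $\trop(D)=\lambda$. By $(*)$ its reduction is a point $\fm$ of $\Sigma_\lambda$, and $D$ corresponds to a homomorphism $\widehat A\to T$ that annihilates $I$. So $D\in S_\lambda(T)$. Conversely, every point of $S_\lambda(T)$ annihilates one of the ideals $I$ and is therefore split, with tropicalization $\lambda$. Finally, every $\overline K$-point of $S_\lambda$ is defined over some $R'$, by (i). So the last assertion of (ii) follows from Proposition~\ref{prop_schottky}.
\end{proof}

\begin{corollary}\label{cor_spectrum}
Let $D$ be an oper over a finite extension $K'$ of $K$. The joint eigenspace of $A$ in $\cH\otimes_RK'$ with eigenvalue $D$ has dimension one if $D$ is a Schottky oper, and is zero otherwise.

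If all vertices of $\Gamma$ have valence at most three, then $S_\lambda$ is a disjoint union of $c(\lambda)$ copies of $\Spec R$, and $\cH_K$ has an orthonormal basis of joint eigenfunctions. The eigenfunction of $D$ reduces modulo $t$ to an element of $M_{\trop(D)}$.
\end{corollary}

\begin{proof}
The components of an eigenvector in the summands $\cO(S_\lambda)\otimes K'$ are eigenvectors. Such a component vanishes unless $D$ is a point of $S_\lambda$, and this happens for at most one $\lambda$. The scheme $S_\lambda$ is finite and flat over $R$ with Gorenstein special fiber, so $\cO(S_\lambda)\otimes K'$ is Gorenstein. Its socle at $D$ is therefore a line.

If the valences are at most three, the $\bar b_h$ are real and the special fiber of $S_\lambda$ is reduced by Theorem~\ref{thm_MTV}. So $B_\fm=R$ for all $\fm$, and generators of the modules $\cH_\fm$ form the required basis.
\end{proof}

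\subsection{Periods}

\begin{corollary}\label{cor_periods}
Taking monodromy gives a bijection from the Schottky opers to the conjugacy classes of representations $\pi\to\PGL_n(\overline K)$ whose associated bundle is $P_0$. Counted with their multiplicities in the schemes $S_\lambda$, the number of Schottky opers whose weights have size at most $r$ lies between two positive constant multiples of $r^{(n^2-1)(g-1)}$.
\end{corollary}

\begin{proof}
We use three standard facts, valid for $g\geq2$ (see~\cite[Section 3.1]{BD}). All $\PGL_n$-opers have the same underlying bundle. Every connection on this bundle comes from an oper. A flat bundle comes from at most one oper.

The oper with $w_2=\dots=w_n=0$ has solutions $1,u,\dots,u^{n-1}$ on $\Omega$, so the common bundle is $P_0$. A representation of $\pi$ is determined up to conjugacy by its flat bundle. This proves the first assertion. The second follows from Theorem~\ref{thm_main} and Lemma~\ref{lem_growth}.
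\end{proof}

\begin{example}
Let $n=2$ and let $\Gamma$ be trivalent. An oper is a projective structure on $X$. A Schottky oper is an \'etale map $\varphi\colon\Omega\to\PP^1$ that is equivariant for a representation of $\pi$, taken up to $\PGL_2$. A weighting assigns to each edge $e$ the dimension $d_e\geq1$ of an irreducible representation of $\SL_2$. By Lemma~\ref{lem_node}, $d_e=e_2-e_1$ is the factor by which $\varphi$ dilates the edge.

The Clebsch--Gordan rule shows that $c(\lambda)\leq1$. Equality holds if and only if at each vertex the three numbers $d_e$ have odd sum and satisfy the strict triangle inequalities. So each such system of dilation factors is realized by exactly one $\varphi$, and no other system occurs. Mumford's uniformization is the case $d_e=1$ for all $e$, and its eigenfunction is constant modulo $t$.
\end{example}


\begin{thebibliography}{GKUW}

\bibitem[Bae]{Bae} J.~Baez, \emph{Spin networks in gauge theory}, Adv. Math. 117 (1996).
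\bibitem[BR]{BR} M.~Baker and J.~Rabinoff, \emph{The skeleton of the Jacobian, the Jacobian of the skeleton, and lifting meromorphic functions from tropical to algebraic curves}, Int. Math. Res. Not. (2015).
\bibitem[BL94]{BL94} A.~Beauville and Y.~Laszlo, \emph{Conformal blocks and generalized theta functions}, Comm. Math. Phys. 164 (1994).
\bibitem[BL95]{BL95} A.~Beauville and Y.~Laszlo, \emph{Un lemme de descente}, C. R. Acad. Sci. Paris 320 (1995).
\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.
\bibitem[BK]{BK} A.~Braverman and D.~Kazhdan, \emph{Automorphic functions on moduli spaces of bundles on curves over local fields: a survey}, Proc. ICM 2022.
\bibitem[CM]{CM} A.~Chervov and A.~Molev, \emph{On higher order Sugawara operators}, Int. Math. Res. Not. (2009), arXiv:0808.1947.
\bibitem[CT]{CT} A.~Chervov and D.~Talalaev, \emph{Quantum spectral curves, quantum integrable systems and the geometric Langlands correspondence}, arXiv:hep-th/0604128.
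\bibitem[CMZ]{CMZ} P.~Cohen, Yu.~Manin, and D.~Zagier, \emph{Automorphic pseudodifferential operators}, in: Algebraic aspects of integrable systems, Birkh\"auser, 1997.
\bibitem[EH]{EH} D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. 85 (1986).
\bibitem[EFK]{EFK} P.~Etingof, E.~Frenkel, and D.~Kazhdan, \emph{Hecke operators and analytic Langlands correspondence for curves over local fields}, Duke Math. J. 172 (2023).
\bibitem[Fal]{Fal} G.~Faltings, \emph{Semistable vector bundles on Mumford curves}, Invent. Math. 74 (1983).
\bibitem[FF]{FF} B.~Feigin and E.~Frenkel, \emph{Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras}, Internat. J. Modern Phys. A 7, Suppl. 1A (1992).
\bibitem[FFR]{FFR} B.~Feigin, E.~Frenkel, and N.~Reshetikhin, \emph{Gaudin model, Bethe ansatz and critical level}, Comm. Math. Phys. 166 (1994).
\bibitem[FFT]{FFT} B.~Feigin, E.~Frenkel, and V.~Toledano Laredo, \emph{Gaudin models with irregular singularities}, Adv. Math. 223 (2010).
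\bibitem[FG]{FG} E.~Frenkel and D.~Gaitsgory, \emph{Weyl modules and opers without monodromy}, in: Arithmetic and geometry around quantization, Birkh\"auser, 2010.
\bibitem[GW]{GW} D.~Gaiotto and E.~Witten, \emph{Gauge theory and the analytic form of the geometric Langlands program}, Ann. Henri Poincar\'e 25 (2024).
\bibitem[GvdP]{GvdP} L.~Gerritzen and M.~van der Put, \emph{Schottky groups and Mumford curves}, Lecture Notes in Math. 817, Springer, 1980.
\bibitem[Gol]{Gol} W.~Goldman, \emph{Projective structures with Fuchsian holonomy}, J. Differential Geom. 25 (1987).
\bibitem[GKUW]{GKUW} A.~Gross, I.~Kaur, M.~Ulirsch, and A.~Werner, \emph{Semi-homogeneous vector bundles on abelian varieties: moduli spaces and their tropicalization}, preprint, 2023.
\bibitem[GKUZ]{GKUZ} A.~Gross, A.~Kuhrs, M.~Ulirsch, and D.~Zakharov, \emph{Tropical reductive groups and principal bundles on metric graphs}, preprint, 2025.
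\bibitem[GUZ]{GUZ} A.~Gross, M.~Ulirsch, and D.~Zakharov, \emph{Principal bundles on metric graphs: the $\GL_n$ case}, Adv. Math. 411 (2022).
\bibitem[Kat]{Kat} F.~Kato, \emph{$p$-adic Schwarzian triangle groups of Mumford type}, arXiv:math/9908174.
\bibitem[MD]{MD} Yu.~Manin and V.~Drinfeld, \emph{Periods of $p$-adic Schottky groups}, J. Reine Angew. Math. 262/263 (1973).
\bibitem[MZ]{MZ} G.~Mikhalkin and I.~Zharkov, \emph{Tropical curves, their Jacobians and theta functions}, Contemp. Math. 465 (2008).
\bibitem[Moc]{Moc} S.~Mochizuki, \emph{Foundations of $p$-adic Teichm\"uller theory}, AMS/IP, 1999.
\bibitem[MTV]{MTV} E.~Mukhin, V.~Tarasov, and A.~Varchenko, \emph{Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. 22 (2009), arXiv:0711.4079.
\bibitem[Mum]{Mum} D.~Mumford, \emph{An analytic construction of degenerating curves over complete local rings}, Compositio Math. 24 (1972).
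\bibitem[vdPR]{vdPR} M.~van der Put and M.~Reversat, \emph{Fibr\'es vectoriels semi-stables sur une courbe de Mumford}, Math. Ann. 273 (1986).
\bibitem[Seg]{Seg} G.~Segal, \emph{The definition of conformal field theory}, in: Topology, geometry and quantum field theory, Cambridge Univ. Press, 2004.
\bibitem[Tes]{Tes} J.~Teschner, \emph{Quantisation conditions of the quantum Hitchin system and the real geometric Langlands correspondence}, in: Geometry and physics, Vol.~I, Oxford Univ. Press, 2018.
\bibitem[Wak]{Wak} Y.~Wakabayashi, \emph{A theory of dormant opers on pointed stable curves}, Ast\'erisque 432 (2022).

\end{thebibliography}

\end{document}
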